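\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title[Randomized final data by a pointwise majorant]
{Randomized final data for nonlinear Schr\"odinger systems:\\ a short proof by a pointwise majorant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nakanishi and Yamamoto on the final-data problem for mass-subcritical Schr\"odinger systems with randomized $L^2$ data.
A pointwise majorant reduces the Lipschitz bound for the Duhamel map to the bound for its size, so a single estimate yields existence, decay and uniqueness.
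Weighted Strichartz estimates and interpolation are not needed, and the randomness enters through one moment at fixed time.
The proof also gives a faster rate of convergence to the free solution.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns solutions with prescribed behavior at $t=\infty$ of the system
\begin{equation}\tag{NLS}\label{NLS}
 i\partial_t u+M\Delta u=f(u),\qquad u(t,x)\in\C^N,\quad x\in\R^d.
\end{equation}
Here $d,N\ge1$, the matrix $M=\operatorname{diag}(M_1,\dots,M_N)$ is real and invertible, and $f$ behaves like a power of order $p+1$ with $p<4/d$.
Write $U(t):=e^{itM\Delta}$. A solution $u$ \emph{scatters to} $u_+\in L^2$ if $\|u(t)-U(t)u_+\|_{L^2}\to0$ as $t\to\infty$.
In the final-data problem $u_+$ is given and $u$ is sought.

For the scalar equation with $f(u)=\pm|u|^pu$, wave operators have long been available for final data in weighted spaces; see for example \cite{GOV}.
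For general $u_+\in L^2$, Nakanishi \cite{Na} constructed a scattering solution when $d\ge3$ and $2/d<p<4/d$, by a compactness method which does not give uniqueness.
Murphy \cite{Mu} randomized $u_+$ in physical space and obtained almost sure existence, with uniqueness in a space-time class, for $p$ above the Strauss exponent.
Nakanishi and Yamamoto \cite{NY} then treated systems and reached the larger range
\begin{equation}\label{p}
 p_1(d):=\frac{4-d+\sqrt{d^2+24d+16}}{4d}<p<\frac4d,
\end{equation}
which contains quadratic interactions in three dimensions.
Their main tool is a Strichartz estimate with a time weight, which Spitz \cite{Sp} later adapted to the Zakharov system.
For the initial-data problem with a finer physical randomization, see Shen and Wu \cite{SW}.
We are not aware of a proof of the main theorem of \cite{NY} other than the original one, and our purpose is to give a simpler one.
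We first recall the setting of \cite{Mu,NY}.

\begin{defi}[Randomization]\label{def:rand}
Fix $0\le\chi\in C_c^\infty(\R^d)$ whose integer translates have no common zero, and put $\chi_k(x):=\chi(x-k)/\sum_{n\in\Z^d}\chi(x-n)$ for $k\in\Z^d$.
Let $G_k=(g^k_{jl})_{1\le j,l\le N}$ be real random matrices on a probability space $\Omega$.
For each $(j,l)$, suppose that the variables $g^k_{jl}$, $k\in\Z^d$, are independent with mean zero, and that
\begin{equation}\label{subg}
 \E\exp(\gamma g^k_{jl})\le \exp(C\gamma^2)\qquad(\gamma\in\R)
\end{equation}
with $C$ independent of $\gamma$ and $k$. For $\varphi\in L^2(\R^d;\C^N)$ and $\omega\in\Omega$, set
\[
 \varphi^\omega:=\sum_{k\in\Z^d}\chi_kG_k(\omega)\varphi.
\]
\end{defi}

\begin{ass}\label{ass}
The exponent $p$ satisfies \eqref{p}, and $f:\C^N\to\C^N$ has the following properties.
\begin{enumerate}
\item[(i)] $f(0)=0$, and $|f(u)-f(v)|\le C\max(|u|,|v|)^p|u-v|$ for all $u,v\in\C^N$.
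\item[(ii)] For some positive definite Hermitian matrix $\Lambda$ commuting with $M$, we have $\operatorname{Im}(u^*\Lambda f(u))=0$ for all $u\in\C^N$.
\end{enumerate}
\end{ass}

As usual, $(q,r)\in[2,\infty]^2$ is \emph{admissible} if $1/q+d/(2r)=d/4$ and $(d,q,r)\ne(2,2,\infty)$.

\begin{thm}[Main Theorem]\label{thm}
Let Assumption \ref{ass} hold and let $u_+\in L^2(\R^d;\C^N)$.
For almost every $\omega$, there is a solution $u\in C([0,\infty);L^2)$ of \eqref{NLS} with the following properties.
\begin{enumerate}
\item[(a)] For every admissible pair $(q,r)$ and every $\e$ with
\begin{equation}\label{eps}
 \frac1p-\frac d4<\e<\frac{dp}2-1,
\end{equation}
we have
\begin{equation}\label{bound}
 \|t^\e(u-U(t)u_+^\omega)\|_{L^q_tL^r_x((0,\infty)\times\R^d)}<\infty.
\end{equation}
In particular, $u$ scatters to $u_+^\omega$.
\item[(b)] Let $(q,r,\e)$ be any one of these triples such that
\begin{equation}\label{dual}
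 \max\Bigl(1,\frac{2d}{d+2}\Bigr)\le\frac r{p+1}\le2,\qquad\Bigl(d,\frac r{p+1}\Bigr)\ne(2,1).
\end{equation}
Then $u$ is the only solution in $C([0,\infty);L^2)$ which scatters to $u_+^\omega$ and satisfies \eqref{bound} for this triple.
\end{enumerate}
\end{thm}

\begin{rem}
For $p>0$, the interval \eqref{eps} is non-empty exactly when $2dp^2+(d-4)p>4$, that is, when $p>p_1(d)$.
The statement in \cite[Theorem 1.3]{NY} has the same lower bound for $\e$, and the upper bound
\[
 \frac{dp}{4(p+1)}=\frac p{p+1}\Bigl(\frac1p-\frac d4\Bigr)+\frac1{p+1}\Bigl(\frac{dp}2-1\Bigr)<\frac{dp}2-1.
\]
Thus Theorem \ref{thm} contains it, with a better rate. For $d=3$ and $p=1$, the range $\e<3/8$ becomes $\e<1/2$.
We do not discuss the separate result of \cite{NY} on the Gross--Pitaevskii equation.
\end{rem}

\begin{rem}\label{rem:reading}
The requirement in (b) that the solution scatter to $u_+^\omega$ is left implicit in the statement of \cite{NY}, but it is built into the uniqueness class of \cite[Lemma 3.1]{NY}, from which that statement is deduced.
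We show in Remark \ref{rem:last} that it can be deleted when $q\e\ge1$, and that uniqueness fails without it when $q\e<1$.
\end{rem}

The proof rests on the following observation. Let $z:=U(t)u_+^\omega$, and look for $u=z+w$ with $w$ in the unit ball of a weighted Lebesgue space $X$.
To map the ball into itself one has to handle $|z|^{p+1}$ and $|w|^{p+1}$. The first term needs only an $L^1_tL^2_x$ bound, as in Cook's method \cite{Co}, and the second needs only H\"older's inequality.
The Lipschitz estimate seems to ask for more, because of the mixed term $|z|^p|w_1-w_2|$. However, with $\rho:=\|w_1-w_2\|_X$,
\begin{equation}\label{idea}
 |f(z+w_1)-f(z+w_2)|\lesssim\rho\,(|z|+g)^{p+1},\qquad g:=|w_1|+|w_2|+\frac{|w_1-w_2|}{\rho},
\end{equation}
and $\|g\|_X\le3$. So the estimate already made applies again, and no mixed term has to be treated.

This removes the main technical steps of \cite{NY}.
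There the free solution is placed in a second weighted space-time space, whose time exponent may be less than $2$ (Lemma 2.2), and the mixed term is controlled by interpolation between two weighted spaces (Lemma 3.1).
Here we need only a fixed-time moment of $z$, and the iteration uses a single norm.
The weighted Strichartz estimate (Lemma 2.3 there) also disappears, because a spare power of $t$ lets us sum the ordinary estimate over dyadic times.

Several ingredients are borrowed. The space $X$ and the Lebesgue exponent $2p+2$ for $z$ come from \cite{NY}, and the dispersive decay of $z$ is Murphy's observation \cite{Mu}.
Polynomial decay of Strichartz norms on half-lines is a standard device in long-range scattering \cite{Oz91,HNST}.
The normalization in \eqref{idea} is the elementary argument which places a Calder\'on product \cite{Ca} of function spaces inside their sum; we apply it directly to the nonlinearity.

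Our notation is as follows. We write $A\lesssim B$ for $A\le CB$, and $r'$ for the exponent conjugate to $r$.
We set $I_T:=[T,\infty)$, and abbreviate $L^r(\R^d)$ to $L^r$ and $L^q_tL^r_x(I\times\R^d)$ to $L^qL^r(I)$, for scalar and vector functions alike.
A solution on an interval $I$ is a function in $C(I;L^2)$ which satisfies the equation in the sense of distributions.

\section{Linear estimates}

We need one deterministic estimate and one probabilistic estimate. Write
\[
 D_{t_0}F(t):=-i\int_{t_0}^tU(t-s)F(s)\,ds,\qquad D:=D_\infty.
\]
The first lemma is the usual Strichartz estimate \cite{KT}, applied to each component.

\begin{lem}\label{lem:Str}
Let $(a,b)$ and $(\hat a,\hat b)$ be admissible. Let $I$ be an interval, and let $t_0\in I$ or $t_0=\sup I=\infty$.
For $\phi\in L^2$ and $F\in L^{\hat a'}L^{\hat b'}(I)$, the function $D_{t_0}F$ belongs to $C(I;L^2)$ and solves $(i\partial_t+M\Delta)v=F$, and
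\[
 \|U(t)\phi\|_{L^aL^b(\R)}\lesssim\|\phi\|_{L^2},\qquad
 \|D_{t_0}F\|_{L^aL^b(I)}\lesssim\|F\|_{L^{\hat a'}L^{\hat b'}(I)},
\]
with constants independent of $I$ and $t_0$.
\end{lem}

\begin{lem}\label{lem:rand}
Let $u_+\in L^2$. Almost surely, $u_+^\omega\in L^2$ and $z:=U(t)u_+^\omega$ satisfies
\begin{equation}\label{Cook}
 \int_1^\infty t^\beta\|z(t)\|_{L^{2p+2}}^{p+1}\,dt<\infty\qquad\text{for all }\beta<\frac{dp}2-1.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{subg}, the matrices $G_k$ have uniformly bounded second moments, so $\sum_k|G_k|^2\|\chi_ku_+\|_{L^2}^2<\infty$ almost surely.
Since the supports of the $\chi_k$ have bounded overlap, the series for $u_+^\omega$ converges in $L^2$ almost surely.

Fix $j,l$. If $Y=\sum_kc_kg^k_{jl}$ is a finite sum with $c_k\in\R$ and $\sum_kc_k^2=1$, then independence and \eqref{subg} give $\E|Y|^{2p+2}\lesssim\E(e^Y+e^{-Y})\lesssim1$.
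Rescaling and separating real and imaginary parts, we get Khintchine's inequality (cf.\ \cite[Lemma 3.1]{BT}) for finite sums with $c_k\in\C$:
\begin{equation}\label{Khin}
 \E\Bigl|\sum\nolimits_kc_kg^k_{jl}\Bigr|^{2p+2}\lesssim\Bigl(\sum\nolimits_k|c_k|^2\Bigr)^{p+1}.
\end{equation}
The $j$-th component of $z(t)$ is the sum over $l$ of $\sum_kg^k_{jl}h_k$, where $h_k:=e^{itM_j\Delta}(\chi_ku_{+,l})$.
By unitarity, the $L^1$--$L^\infty$ dispersive estimate, and the Cauchy--Schwarz inequality on the support of $\chi_k$, the function $S:=\sum_k|h_k|^2$ satisfies
\[
 \|S\|_{L^1}\le\|u_+\|_{L^2}^2,\qquad
 \|S\|_{L^\infty}\lesssim t^{-d}\sum\nolimits_k\|\chi_ku_+\|_{L^1}^2\lesssim t^{-d}\|u_+\|_{L^2}^2.
\]
Hence $\int S^{p+1}dx\lesssim t^{-dp}$. Integrate \eqref{Khin} in $x$ with $c_k=h_k(x)$, and pass to the infinite sum by Fatou's lemma. This gives
\[
 \E\|z(t)\|_{L^{2p+2}}^{p+1}\le\bigl(\E\|z(t)\|_{L^{2p+2}}^{2p+2}\bigr)^{1/2}\lesssim t^{-dp/2}.
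\]
So the integral in \eqref{Cook} has finite expectation for each $\beta<dp/2-1$. It is increasing in $\beta$, so one null set serves for all $\beta$.
\end{proof}

\section{Proof of the main theorem}

From now on the argument is deterministic. We fix $\omega$ as in Lemma \ref{lem:rand}, and use only that $z$ is a free $L^2$ solution satisfying \eqref{Cook}.
We prove the majorant estimate, use it to solve the equation near $t=\infty$, and continue the solution by the classical $L^2$ theory.

Fix $\e$ as in \eqref{eps} and an admissible pair $(q,r)$ satisfying \eqref{dual}; for instance, $r=p+2$ is always allowed.
Since $p>2/d$, condition \eqref{dual} forces $r>2$, and so $q<\infty$.
It also says precisely that there is an admissible pair $(\hat q,\hat r)$ with $\hat r'=r/(p+1)$. The two admissibility relations give
\begin{equation}\label{Holder}
 \frac1{\hat r'}=\frac{p+1}r,\qquad\frac1{\hat q'}=\theta+\frac{p+1}q,\qquad\text{where }\theta:=1-\frac{dp}4>0.
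\end{equation}
By \eqref{eps}, we can choose $\delta>0$ with
\begin{equation}\label{delta}
 \delta<p\e-\theta,\qquad\e+\delta<\frac{dp}2-1.
\end{equation}
Let $X_T$ be the Banach space with norm $\|w\|_{X_T}:=\|t^\e w\|_{L^qL^r(I_T)}$, and let $B_T$ be its closed unit ball.

\begin{lem}\label{lem:maj}
Let $T\ge1$, and suppose that
\[
 |F|\le(|z|+g)^{p+1}\quad\text{on }I_T\times\R^d,\qquad g\ge0,\qquad\|g\|_{X_T}\le3.
\]
Then $DF\in C(I_T;L^2)$, and for every admissible pair $(a,b)$,
\[
 \|t^\e DF\|_{L^aL^b(I_T)}\lesssim T^{-\delta},
\]
with a constant independent of $T$, $g$ and $F$.
\end{lem}

\begin{proof}
Write $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to the set $\{g\le|z|\}$. Then $|F_1|\lesssim|z|^{p+1}$ and $|F_2|\lesssim g^{p+1}$.
For $\tau\ge T$, we obtain from \eqref{Cook}, \eqref{Holder} and \eqref{delta} that
\begin{align*}
 \|F_1\|_{L^1L^2(I_\tau)}&\lesssim\int_\tau^\infty\|z(t)\|_{L^{2p+2}}^{p+1}\,dt\lesssim\tau^{-\e-\delta},\\
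 \|F_2\|_{L^{\hat q'}L^{\hat r'}(I_\tau)}&\lesssim\|t^{-(p+1)\e}\|_{L^{1/\theta}(I_\tau)}\|g\|_{X_T}^{p+1}
 \lesssim\tau^{\theta-(p+1)\e}\le\tau^{-\e-\delta}.
\end{align*}
Lemma \ref{lem:Str} on $I_\tau$ now gives the continuity of $DF$ and $\|t^\e DF\|_{L^aL^b([\tau,2\tau])}\lesssim\tau^{-\delta}$.
Sum over $\tau=T,2T,4T,\dots$.
\end{proof}

\begin{lem}\label{lem:fix}
For every sufficiently large $T$, the map $\Phi(w):=Df(z+w)$ has exactly one fixed point $w$ in $B_T$.
The function $z+w$ solves \eqref{NLS} on $I_T$, and $t^\e w\in L^aL^b(I_T)$ for all admissible $(a,b)$.
\end{lem}

\begin{proof}
If $w\in B_T$, then $|f(z+w)|\lesssim(|z|+|w|)^{p+1}$, so Lemma \ref{lem:maj} with $g=|w|$ gives
\begin{equation}\label{size}
 \|t^\e\Phi(w)\|_{L^aL^b(I_T)}\lesssim T^{-\delta}\qquad\text{for all admissible }(a,b).
\end{equation}
For distinct $w_1,w_2\in B_T$, put $\rho:=\|w_1-w_2\|_{X_T}$ and $g:=|w_1|+|w_2|+|w_1-w_2|/\rho$.
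Then $\|g\|_{X_T}\le3$, and Assumption \ref{ass}\,(i) yields
\[
 |f(z+w_1)-f(z+w_2)|\lesssim(|z|+g)^p\,\rho g\le\rho\,(|z|+g)^{p+1}.
\]
Dividing by $\rho$ and using Lemma \ref{lem:maj} again, we get
\[
 \|\Phi(w_1)-\Phi(w_2)\|_{X_T}\lesssim T^{-\delta}\|w_1-w_2\|_{X_T}.
\]
So $\Phi$ is a contraction of $B_T$ into itself for large $T$. The remaining assertions follow from Lemma \ref{lem:Str} and \eqref{size}.
\end{proof}

The next lemma is Tsutsumi's well-posedness theorem \cite{Ts}, which is also used at this point in \cite{NY}.
As \cite{Ts} treats the scalar equation, we include the standard proof, obtaining the conservation law in the manner of Ozawa \cite{Oz06}.

\begin{lem}\label{lem:Cauchy}
For $t_0\in\R$ and $\phi\in L^2$, there is a solution $u$ of \eqref{NLS} on $\R$ with $u(t_0)=\phi$, all of whose admissible norms are finite on bounded intervals.
Two solutions in $L^q_{\rm loc}(I;L^r)$ which agree at one point of the interval $I$ agree on $I$.
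\end{lem}

\begin{proof}
On a bounded interval $J\ni t_0$, Lemma \ref{lem:Str} and \eqref{Holder} give
\[
 \|D_{t_0}(f(u)-f(v))\|_{L^aL^b(J)}\lesssim|J|^\theta(\|u\|+\|v\|)^p\|u-v\|
\]
for admissible $(a,b)$, where $\|\cdot\|$ is the norm of $L^qL^r(J)$.
Taking $J$ short proves uniqueness. It also shows that $u\mapsto U(t-t_0)\phi+D_{t_0}f(u)$ contracts a ball of radius $C\|\phi\|_{L^2}$ in $L^qL^r(J)$ when $|J|^\theta\|\phi\|_{L^2}^p$ is small.
The fixed point is a local solution with finite admissible norms.

Let $Q(\phi):=\int\phi^*\Lambda\phi\,dx$. This is comparable to $\|\phi\|_{L^2}^2$, and it is invariant under $U(t)$ because $\Lambda M=M\Lambda$.
For $v=U(t-t_0)\phi+D_{t_0}F$ we have
\[
 Q(v(t))=Q(\phi)+2\operatorname{Im}\int_{t_0}^t\!\int v^*\Lambda F\,dx\,ds.
\]
For $F\in C_c^\infty$ this follows by differentiating $Q(U(-t)v(t))$, and it extends to $F\in L^{\hat q'}L^{\hat r'}(J)$ by density and Lemma \ref{lem:Str}.
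Taking $F=f(u)$ and using Assumption \ref{ass}\,(ii), we see that $Q(u(t))$ is constant. The local construction can therefore be repeated with a fixed time step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Lemma \ref{lem:fix} gives a solution for large $t$, and Lemma \ref{lem:Cauchy} extends it to a global solution $u$.
The admissible norms of $u$ and $z$ are finite on bounded intervals, so $u$ satisfies \eqref{bound} for the chosen $\e$ and all admissible pairs.
The pair $(\infty,2)$ shows that $u$ scatters to $u_+^\omega$.

Let $v$ be a solution which satisfies \eqref{bound} for the chosen triple, and put $w:=v-z$.
Since $q<\infty$, we have $w\in B_T$ for all large $T$.
The difference $w-\Phi(w)\in C(I_T;L^2)$ solves the free equation, so
\begin{equation}\label{free}
 w-\Phi(w)=U(t)\psi\quad\text{on }I_T,\qquad\text{for some }\psi\in L^2.
\end{equation}
By \eqref{size}, $\Phi(w)(t)\to0$ in $L^2$ as $t\to\infty$. If $v$ scatters to $u_+^\omega$, then $w(t)\to0$ as well, so $\psi=0$ and $w$ is the fixed point of $\Phi$ in $B_T$.
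The same holds for $u-z$, hence $v=u$ for large $t$.
Since $v=z+w\in L^q_{\rm loc}((0,\infty);L^r)$, Lemma \ref{lem:Cauchy} and continuity give $v=u$ on $[0,\infty)$.

Finally, consider two choices of the triple, with weights $\e_1\le\e_2$.
The solution built from the second satisfies \eqref{bound} for the first and scatters to $u_+^\omega$, so it equals the solution built from the first.
Thus $u$ is independent of the triple, and (a) and (b) hold in full.
\end{proof}

\begin{rem}\label{rem:last}
We prove the claims of Remark \ref{rem:reading}. Let $\phi$ be a Schwartz function and $t\ge1$.
The functions $e^{i|y|^2/(4M_jt)}\phi_j(y)$ form a bounded set in the Schwartz class, so the kernel formula for $U(t)$ gives $|U(t)\phi(x)|\lesssim t^{-d/2}(1+|x|/t)^{-d-1}$. Therefore
\begin{equation}\label{Sch}
 \|U(t)\phi\|_{L^s}\lesssim t^{d/s-d/2}\qquad(1\le s\le\infty).
\end{equation}

Suppose that $q\e\ge1$. If $\psi\ne0$ in \eqref{free}, choose $\phi$ with $\langle\psi,\phi\rangle\ne0$. Then
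\[
 |\langle\psi,\phi\rangle|=|\langle U(t)\psi,U(t)\phi\rangle|\lesssim t^{2/q}\|U(t)\psi\|_{L^r}
\]
by \eqref{Sch} with $s=r'$. As $\int_T^\infty t^{q\e-2}dt=\infty$, this contradicts $U(t)\psi=w-\Phi(w)\in X_T$.
So $\psi=0$, and (b) holds without the scattering requirement.

Suppose that $q\e<1$, as happens for $d=3$, $p=1$, $(q,r)=(8/3,4)$ and $\e<3/8$.
By \eqref{Sch}, $z+U(t)\phi$ still satisfies \eqref{Cook}, and $U(t)\phi\in X_1$.
The construction above then gives, for every Schwartz function $\phi$, a solution which scatters to $u_+^\omega+\phi$ and satisfies \eqref{bound} for the triple $(q,r,\e)$.
So in this case the requirement cannot be deleted.
\end{rem}

\end{document}
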